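\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Maximal ergodic inequalities without dilations]{A short proof of the maximal ergodic inequality for semigroups of regular contractions on vector-valued $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $E$ be a UMD Banach function lattice. Xu proved that every strongly continuous semigroup of regular contractions on $L_p(X)$ satisfies a maximal ergodic inequality on $L_p(X;E)$. His proof rests on Fendler's dilation theorem and on Bourgain's lattice maximal theorem. We give a proof that uses neither. An explicit seminorm replaces the dilation, and a pointwise bound of a martingale by one of its sign transforms replaces the maximal theorem. The only inequality quoted is that of Khintchine and Maurey. The same seminorm removes dilations from the proofs of Xu's results on sectorial maximal functions and $H^\infty$ calculus.
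\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ be a measure space and $1<p<\infty$. A linear operator $T$ on $L_p(X)$ is a {\it regular contraction} if
\begin{equation}\label{regular}
 \big\|\max_k|Tf_k|\big\|_p\le\big\|\max_k|f_k|\big\|_p
\end{equation}
for every finite family $\{f_k\}$ in $L_p(X)$. Examples are the positive contractions, and the operators that are contractive on both $L_1(X)$ and $L_\infty(X)$. For each Banach space $B$, the map $T\otimes{\rm id}_B$ extends to a contraction on $L_p(X;B)$, which we also call $T$.

The scalar maximal ergodic inequalities for these two classes of examples are due to Akcoglu \cite{Ak} and to Dunford and Schwartz, respectively. For the second class, Charpentier and Del\'eaval \cite{CD} obtained a version in $L_p(X;\ell_q)$ with $1<q<p$. Xu \cite{X} then treated all regular semigroups and all UMD lattices. The purpose of this note is to give an elementary proof of his theorem.

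By a {\it lattice} we mean a Banach function lattice $E$ on a measure space $(\Omega,\nu)$. It is {\it UMD} if $E$-valued martingale difference sequences are unconditional in $L_p(E)$. We write $\les$ and $\approx$ for estimates whose constants do not depend on the functions involved. Given a strongly continuous semigroup $\{T_t\}_{t\ge0}$ of regular contractions and $f\in L_p(X;E)$, put
 $$\M(f)=\sup_{t>0}\frac1t\int_0^t|T_sf|\,ds,$$
where moduli and suprema are those of functions on $X\times\Omega$. In \cite{X} the modulus is outside the integral, which gives a smaller function. The main theorem is the following \cite[Theorem~1]{X}.

\begin{thm}\label{main}
Let $1<p<\infty$ and let $E$ be a UMD lattice. There is a constant $C$, depending only on $p$ and $E$, such that every strongly continuous semigroup of regular contractions on $L_p(X)$ satisfies
 $$\|\M(f)\|_{L_p(X;E)}\le C\|f\|_{L_p(X;E)},\quad f\in L_p(X;E).$$
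\end{thm}

The proof in \cite{X} joins two substantial theorems by transference. The first is Fendler's dilation of the semigroup to a group of regular isometries \cite{Fe,Fe2}, which builds on the Akcoglu--Sucheston dilation \cite{AS}. The second is the lattice Hardy--Littlewood inequality of Bourgain \cite{B} and Rubio de Francia \cite{RdF}.

Both subjects have been revisited since. Fackler and Gl\"uck \cite{FG} gave a new construction of the Akcoglu--Sucheston dilation. Kalton, Lorist and Weis \cite[Section~2.4]{KLW} derived the lattice inequality from a factorization through weighted $L_2$-spaces. Closest in aim to this note is the recent paper of Ghorui, Hong and Ray \cite{GHR}, who prove Akcoglu's theorem and its noncommutative version without dilation. They telescope $p'$-th powers in the dual inequality, where $p'=p/(p-1)$, and then use that $a\mapsto a^{p'-1}$ is increasing. The duality map of $L_{p'}(X;E^*)$ need not be increasing, so this step does not carry over directly to Theorem~\ref{main}.

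Our proof consists of two observations.
\begin{itemize}
\item A regular contraction decreases $\int N(F)^p\,d\mu$ for {\it every} seminorm $N$. A suitable choice of $N$ transfers any inequality for the shift on $\Z$ directly to $T$ (Lemma~\ref{transfer}).
\item Every real martingale $\{f_k\}$ has a $\pm1$ transform $\{g_k\}$ for which $f_k+|g_k|$ increases. This gives the lattice Doob inequality at once (Lemma~\ref{doob}).
\end{itemize}
No dilation, weight, interpolation or previously known maximal inequality is used.

Xu also proved two companion results \cite[Theorems~2 and~4]{X}. They concern {\it analytic} semigroups, that is, those with a bounded holomorphic extension to some sector $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. For the scalar case see \cite{We,LMX}.

\begin{thm}\label{sector}
In the setting of Theorem~\ref{main}, suppose that $\{T_t\}$ is analytic on $L_p(X)$. Then for some $\theta>0$ it has a bounded holomorphic extension $\Sigma_\theta\to\B(L_p(X;E))$, and
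 $$\Big\|\sup_{z\in\Sigma_\theta}|T_zf|\Big\|_{L_p(X;E)}\les\|f\|_{L_p(X;E)},\quad f\in L_p(X;E).$$
\end{thm}

\begin{thm}\label{calculus}
Let $\{T_t\}$ be an analytic semigroup of regular contractions on $L_p(X)$, $1<p<\infty$. Let $E=(E_0,E_1)_\eta$, $0<\eta<1$, be a complex interpolation space, where $E_0$ is isomorphic to a Hilbert space and $E_1$ is UMD. Then $\{T_t\}$ is analytic on $L_p(X;E)$, and its negative generator on that space has a bounded $H^\infty(\Sigma_\sigma)$ calculus for some $\sigma<\pi/2$. This applies to every UMD lattice $E$.
\end{thm}

Section~\ref{s2} contains the whole proof of Theorem~\ref{main}. In Section~\ref{s3} we deduce Theorems~\ref{sector} and~\ref{calculus}, again without dilations. That section follows the known strategy and quotes three general theorems, which are stated there. We end with two remarks.

\section{Proof of Theorem~\ref{main}}\label{s2}

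A seminorm $N$ on a finite-dimensional space can be written as $N=\sup_k|\ell_k|$ for a sequence of linear functionals $\ell_k$. Let $F$ be an $L_p$-function with values in that space. Applying \eqref{regular} to $f_k=\ell_k(F)$ and using monotone convergence, we get
\begin{equation}\label{jensen}
 \|N(TF)\|_p\le\|N(F)\|_p
\end{equation}
for every regular contraction $T$. This is all we need to know about $T$.

Statements of the following kind go back to Coifman, Rochberg and Weiss \cite{CRW} and Peller \cite{Pe}, and are usually obtained by dilation or by approximation with isometries. The function $V$ in our proof is an extremal function in the manner of Burkholder \cite{Bu}; up to sign, it is the ``required supply'' of Willems' theory of dissipative systems \cite{Wi}. The point here is that $V^{1/p}$ is a seminorm.

\begin{lem}\label{transfer}
Let $B$ be a Banach space and $\Phi$ a continuous seminorm on $B^n$. Suppose that
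\begin{equation}\label{shift}
 \sum_{j\in\Z}\Phi(u_j,\dots,u_{j+n-1})^p\le C^p\sum_{j\in\Z}\|u_j\|^p
\end{equation}
for all finitely supported $u:\Z\to B$. Then every regular contraction $T$ on $L_p(X)$ satisfies
 $$\|\Phi(f,Tf,\dots,T^{n-1}f)\|_p\le C\|f\|_{L_p(X;B)},\quad f\in L_p(X;B).$$
\end{lem}

\begin{proof}
Simple functions are dense, so we may assume $\dim B<\infty$. For $v=(v_0,\dots,v_{n-1})\in B^n$ define
 $$V(v)=\sup\sum_{j<0}\Big(\Phi(u_j,\dots,u_{j+n-1})^p-C^p\|u_j\|^p\Big).$$
The supremum runs over all finitely supported ``pasts'' $(u_j)_{j<0}$, continued by $u_j=v_j$ for $0\le j<n$. The zero past gives $V\ge0$. Inequality \eqref{shift}, with $u_j=0$ for $j\ge n$, gives $V(v)\le C^p\sum_j\|v_j\|^p$. Scaling the past gives $V(\lambda v)=|\lambda|^pV(v)$. For a fixed past the subtracted terms do not involve $v$, so the sum is convex in $v$. Hence $V$ is convex. Thus $N=V^{1/p}$ is homogeneous and has a convex unit ball, that is, $N$ is a seminorm.

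Let $v_0,\dots,v_n\in B$. Append $v_0$ to a past and shift the indices by one. The result is a past that may be used for $(v_1,\dots,v_n)$, and its sum is the old sum plus the term with $j=0$. Therefore
 $$V(v_0,\dots,v_{n-1})+\Phi(v_0,\dots,v_{n-1})^p-C^p\|v_0\|^p\le V(v_1,\dots,v_n).$$
Take $v_j=T^jf(x)$ and integrate over $X$. With $F=(f,Tf,\dots,T^{n-1}f)$, inequality \eqref{jensen} yields
\[
 \|\Phi(F)\|_p^p-C^p\|f\|_{L_p(X;B)}^p\le\|N(TF)\|_p^p-\|N(F)\|_p^p\le0.\qedhere
\]
\end{proof}

Now let $E$ be a UMD lattice. Like every UMD space, $E$ is reflexive and has finite cotype. In a lattice of finite cotype, the Khintchine--Maurey inequality \cite[Theorem~7.2.13]{HNVW} states that
 $$\Big({\mathbb E}\Big\|\sum_k\varepsilon_kx_k\Big\|_E^p\Big)^{1/p}\approx\Big\|\Big(\sum_k|x_k|^2\Big)^{1/2}\Big\|_E,\quad x_k\in E,$$
where the $\varepsilon_k$ are independent random signs. Averaging the definition of UMD over all signs, we see that finite martingale difference sequences satisfy
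\begin{equation}\label{square}
 \Big\|\sum_kd_k\Big\|_{L_p(E)}\approx\Big\|\Big(\sum_k|d_k|^2\Big)^{1/2}\Big\|_{L_p(E)}.
\end{equation}

The next lemma is the martingale form of Bourgain's theorem. Its proof is a discrete counterpart of Tanaka's formula and of L\'evy's identification of $\max_{s\le t}W_s-W_t$, for a Brownian motion $W$, with a reflected Brownian motion \cite[Chapter~VI]{RY}. For other pathwise proofs of the scalar Doob inequality see \cite{ABPST}.

\begin{lem}\label{doob}
There is a constant $D=D(p,E)$ such that every nonnegative $E$-valued martingale $f_0,\dots,f_m$ on a finite probability space satisfies
 $$\big\|\max_kf_k\big\|_{L_p(E)}\le D\|f_m\|_{L_p(E)}.$$
\end{lem}

\begin{proof}
We regard all terms as real functions of the sample point and of $\omega\in\Omega$. Put $d_k=f_k-f_{k-1}$, $g_0=0$ and
 $$g_k=g_{k-1}-s_kd_k,\qquad s_k=\begin{cases}1&\text{where }g_{k-1}\ge0,\\-1&\text{where }g_{k-1}<0.\end{cases}$$
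The signs are predictable, so $\{g_k\}$ is an $E$-valued martingale. We have $|g_k|\ge s_kg_k=|g_{k-1}|-d_k$. Hence $f_k+|g_k|$ increases with $k$, and
 $$\max_kf_k\le f_m+|g_m|.$$
Since $|s_kd_k|=|d_k|$, \eqref{square} gives $\|g_m\|_{L_p(E)}\approx\|f_m-f_0\|_{L_p(E)}\le2\|f_m\|_{L_p(E)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the norm
 $$\Phi(v_0,\dots,v_{n-1})=\Big\|\max_{1\le l\le n}\frac{|v_0|+\dots+|v_{l-1}|}{l}\Big\|_E$$
on $E^n$. We check \eqref{shift} with $C=8D$ by the usual averaging over translated dyadic grids (compare \cite{FS}). We may assume $u\ge0$. Fix $m$ with $2^m\ge4n$. For $0\le r<2^m$ and $0\le k\le m$, let $P_{r,k}$ be the operator of averaging over the intervals $r+[i2^k,(i+1)2^k)$, $i\in\Z$. Put $w_r=\max_kP_{r,k}u$. On each interval of length $2^m$ of the $r$-th grid, $P_{r,m}u,\dots,P_{r,0}u=u$ is a martingale. So Lemma~\ref{doob} gives $\|w_r\|_{\ell_p(E)}\le D\|u\|_{\ell_p(E)}$.

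Given $j\in\Z$ and $1\le l\le n$, choose $k$ with $2l\le2^k<4l$. For at least half of the values of $r$, the points $j,\dots,j+l-1$ lie in a single interval of length $2^k$ of the $r$-th grid. For such $r$, the mean of $u$ over these points is at most $4w_r(j)$. Thus
 $$\frac{u_j+\dots+u_{j+l-1}}{l}\le\frac8{2^m}\sum_rw_r(j).$$
The right side does not depend on $l$, and \eqref{shift} follows from the triangle inequality in $\ell_p(E)$.

Lemma~\ref{transfer}, applied to $T_h$, now gives
 $$\Big\|\max_{1\le l\le n}\frac1l\sum_{j=0}^{l-1}|T_{jh}f|\Big\|_{L_p(X;E)}\le8D\|f\|_{L_p(X;E)},\quad h>0,\ n\ge1.$$
Let $Q$ be a finite set of positive rationals, and let $h\to0$ in such a way that $l=t/h$ is an integer for every $t\in Q$. The map $s\mapsto|T_sf|$ is continuous in $L_p(X;E)$, so these Riemann sums converge in norm. We obtain
 $$\Big\|\max_{t\in Q}\frac1t\int_0^t|T_sf|\,ds\Big\|_{L_p(X;E)}\le8D\|f\|_{L_p(X;E)}.$$
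Finally, let $Q$ increase to the set of all positive rationals. In the reflexive lattice $L_p(X;E)$, bounded increasing sequences converge in norm to their suprema. By continuity in $t$, the supremum here is $\M(f)$.
\end{proof}

\section{$H^\infty$ functional calculus}\label{s3}

We use the standard terminology of \cite[Chapter~10]{HNVW}. An operator $A$ is {\it sectorial} ({\it R-sectorial}) of angle $\gamma$ if, for every $\sigma>\gamma$, the operators
 $$R_\lambda=\lambda(\lambda+A)^{-1},\quad|\arg\lambda|\le\pi-\sigma,$$
exist and form a bounded (R-bounded) family. On $L_p(X)$, a family is R-bounded exactly when the diagonal operators with entries in it are uniformly bounded on $L_p(X;\ell_2)$. Let $H_0^\infty(\Sigma_\sigma)$ consist of the bounded holomorphic functions on $\Sigma_\sigma$ with power decay at $0$ and $\infty$. Then $A$ has a {\it bounded $H^\infty(\Sigma_\sigma)$ calculus} if it is sectorial of an angle less than $\sigma$ and $\|\varphi(A)\|\les\|\varphi\|_\infty$ for $\varphi\in H_0^\infty(\Sigma_\sigma)$.

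A reflexive space is the direct sum of $\ker A$ and the closure of the range of $A$. On such a space the calculus extends to every $\varphi\in H^\infty(\Sigma_\sigma)$: one takes the strong limit of $(e_n\varphi)(A)$, where $e_n(z)=n/(n+z)-1/(1+nz)$. In particular $A^{iu}$ is defined for real $u$, and vanishes on $\ker A$.

Besides standard interpolation theory, we use the following general facts.
\begin{enumerate}
\item[(a)] If $B$ is UMD and $m\in C^1(\R\setminus\{0\})$, then the Fourier multiplier $m$ has norm $\les\sup_\xi(|m(\xi)|+|\xi m'(\xi)|)$ on $L_p(\R;B)$ \cite[Theorem~5.3.18]{HNVW}.
\item[(b)] Let $A$ have a bounded $H^\infty$ calculus of some angle on a UMD space, and let $0<\gamma<\sigma<\pi$. Suppose either that $A$ is R-sectorial of angle $\gamma$, or that $\|A^{iu}\|\les e^{\gamma|u|}$ for $u\in\R$. Then $A$ has a bounded $H^\infty(\Sigma_\sigma)$ calculus. See \cite[Theorem~5.3]{KW} for the first case, and \cite{PS} and \cite[Theorem~5.4]{CDMY} for the second.
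\item[(c)] Every UMD lattice is a complex interpolation space between a Hilbert space and a UMD lattice \cite{RdF}.
\end{enumerate}

From now on $-A$ is the generator of $\{T_t\}$. The following lemma is due to Hieber and Pr\"uss \cite{HP} for positive semigroups, and does not need analyticity. We derive it from Lemma~\ref{transfer}.

\begin{lem}\label{half}
If $B$ is UMD and $\pi/2<\sigma<\pi$, then $A$ has a bounded $H^\infty(\Sigma_\sigma)$ calculus on $L_p(X;B)$.
\end{lem}

\begin{proof}
For $b\in L_1(0,\infty)$ put $K_bu(s)=\int_0^\infty b(t)u(s+t)\,dt$. We claim that
\begin{equation}\label{cont}
 \Big\|\int_0^\infty b(t)T_tf\,dt\Big\|_{L_p(X;B)}\le\|K_b\|_{\B(L_p(\R;B))}\|f\|_{L_p(X;B)}.
\end{equation}
By approximation in $L_1$ we may assume that $b$ has bounded support. For $h>0$ and $j\ge0$ let $b_j=\int b(t)(1-|t/h-j|)_+\,dt$. If $u$ equals $u_k$ on $[kh,(k+1)h)$ for each $k$, then the mean of $K_bu$ over that interval is $\sum_jb_ju_{k+j}$. Hence $\Phi(v)=\|\sum_jb_jv_j\|$ satisfies \eqref{shift} with $C=\|K_b\|$. Lemma~\ref{transfer} gives $\|\sum_jb_jT_{jh}f\|\le\|K_b\|\,\|f\|$. The sum is the integral of $b$ against the piecewise linear interpolant of $t\mapsto T_tf$. Letting $h\to0$ proves \eqref{cont}.

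Let $\varphi\in H_0^\infty(\Sigma_\sigma)$. The Cauchy integral defining $\varphi(A)$ runs over two rays $\Gamma$ in the left half-plane, on which $(\lambda-A)^{-1}=-\int_0^\infty e^{\lambda t}T_t\,dt$. Therefore
 $$\varphi(A)=\int_0^\infty b(t)T_t\,dt,\qquad b(t)=-\frac1{2\pi i}\int_\Gamma\varphi(\lambda)e^{\lambda t}\,d\lambda,$$
and $b\in L_1(0,\infty)$. The same computation shows that $K_b$ has symbol $\varphi(-i\xi)$. By (a) and Cauchy's estimate for $\varphi'$, we have $\|K_b\|\les\|\varphi\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{calculus}]
We first lower the angle on the scalar space $L_p(X)$. As in Weis \cite{We}, R-sectoriality will come from the maximal ergodic inequality. To cross the imaginary axis we combine interpolation with a Neumann series, a familiar device (compare \cite{Bl}).

Let $|\arg\lambda|\le\pi/2-\delta$ and $a=\operatorname{Re}\lambda$. Integration by parts gives
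\begin{equation}\label{res}
 |R_\lambda f|\le|\lambda|\int_0^\infty e^{-at}|T_tf|\,dt\le\frac{|\lambda|}{a}\M(f)\le\frac{\M(f)}{\sin\delta}.
\end{equation}
Consider a diagonal operator whose entries are such operators $R_\lambda$. By \eqref{res} and Theorem~\ref{main}, its norm on $L_p(X;\ell_{p'})$ is $\les\delta^{-1}$. By analyticity and Fubini's theorem, its norm on $L_p(X;\ell_p)$ is $\les1$. So its norm on the midpoint space $L_p(X;\ell_2)$ is at most $K\delta^{-1/2}$, with $K$ independent of $\delta$.

Every $\zeta$ with $|\arg\zeta|\le\pi/2+\delta$ is obtained from one of these $\lambda$ by a rotation through at most $2\delta$. Then $|1-\zeta/\lambda|\le2\delta$. Fix $\delta$ with $2K\delta^{1/2}<1$. The series
 $$R_\zeta=\frac\zeta\lambda\sum_{n\ge0}\Big(1-\frac\zeta\lambda\Big)^nR_\lambda^{n+1}$$
shows that the operators $R_\zeta$ form an R-bounded family. By Lemma~\ref{half} and (b), $A$ has a bounded $H^\infty(\Sigma_{\sigma_0})$ calculus on $L_p(X)$ for some $\sigma_0<\pi/2$.

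By the Marcinkiewicz--Zygmund theorem, an operator on $L_p(X)$ extends with the same norm to functions with values in a Hilbert space. Together with Lemma~\ref{half}, this gives
 $$\|A^{iu}\|_{\B(L_p(X;E_j))}\les e^{\sigma_j|u|},\quad j=0,1,$$
where $\sigma_1>\pi/2$ is arbitrary. On each space, $A^{iu}$ is the tensor extension of the scalar operator. Choose $\sigma_1$ so that $\gamma=(1-\eta)\sigma_0+\eta\sigma_1<\pi/2$. Interpolation gives $\|A^{iu}\|\les e^{\gamma|u|}$ on $L_p(X;E)$. Since $E$ is UMD, Lemma~\ref{half} and (b) yield a bounded $H^\infty(\Sigma_\sigma)$ calculus on $L_p(X;E)$ for $\gamma<\sigma<\pi/2$. In particular $A$ is sectorial there of angle less than $\pi/2$, so the semigroup is analytic. The last assertion of the theorem follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sector}]
As in \cite{X}, we use Cowling's Mellin transform argument \cite{Cow}. Take $\sigma$ from Theorem~\ref{calculus}, and choose $\tau>\sigma$ and $\theta>0$ with $\tau+\theta<\pi/2$. Then $T_z$ is bounded and holomorphic on $\Sigma_\theta$, with values in $\B(L_p(X;E))$. The functions
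 $$m_\alpha(\lambda)=\exp(-e^{i\alpha}\lambda)-\frac1{1+\lambda},\quad|\alpha|\le\theta,$$
satisfy $|m_\alpha(\lambda)|\les\min(|\lambda|,|\lambda|^{-1})$ for $|\arg\lambda|\le\tau$, uniformly in $\alpha$. Put $\widehat m_\alpha(u)=\int_0^\infty m_\alpha(\lambda)\lambda^{-iu-1}\,d\lambda$. Rotating the ray of integration to $\arg\lambda=-\tau\operatorname{sgn}u$ gives $|\widehat m_\alpha(u)|\les e^{-\tau|u|}$. Since $\|A^{iu}\|\les e^{\sigma|u|}$, Mellin inversion yields
 $$T_{te^{i\alpha}}f-R_{1/t}f=m_\alpha(tA)f=\frac1{2\pi}\int_\R\widehat m_\alpha(u)\,t^{iu}A^{iu}f\,du,\quad t>0.$$
With \eqref{res}, this gives
 $$\sup_{z\in\Sigma_\theta}|T_zf|\les\M(f)+\int_\R e^{-\tau|u|}|A^{iu}f|\,du.$$
Both terms have norm $\les\|f\|_{L_p(X;E)}$: the first by Theorem~\ref{main}, the second because $\tau>\sigma$.
\end{proof}

\section{Further remarks}

\begin{remark}
Xu notes that Theorem~\ref{main} holds for any lattice $E$ with the Hardy--Littlewood property, meaning that the theorem is true for the translations of $\R$. Our proof covers this case too. Let $U=|u_j|$ on $[j,j+1)$. For $s\in[j-1,j)$, the mean of $|u_j|,\dots,|u_{j+l-1}|$ is at most twice the mean of $U$ over $[s,s+l+1]$. Thus \eqref{shift} follows from the hypothesis on $E$, and only Lemma~\ref{transfer} is needed. (If $E$ lacks the Fatou property, the maximal inequalities are read, as usual, as uniform bounds over finite sets of times.)
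\end{remark}

\begin{remark}
Lemma~\ref{transfer} loses nothing in the constant. For $B=\C$, combined with the one-sided inequality of Hardy and Littlewood on $\Z$, it gives Akcoglu's theorem with the sharp constant $p'$. For $\Phi(v)=|\sum_ja_jv_j|$, it gives the $L_p$ version of von Neumann's inequality for regular contractions \cite{CRW,Pe}.
\end{remark}

\end{document}
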